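\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathit{Id}}

\begin{document}

\title{$L^2$-Burau maps and Markov invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10; 20F36; 47C15}
\keywords{Braid group, $L^2$-Burau map, $L^2$-Alexander torsion, fibered link.}

\begin{abstract}
The $L^2$-Burau map of a braid is known to compute a twisted $L^2$-Alexander torsion of its closure when the coefficients come from a quotient of the link group. We prove the converse suggested by Ben Aribi: Markov-admissible coefficients that produce a non-zero link invariant must come from such a quotient. The value zero can occur precisely for non-fibered links, and it is then also a twisted torsion. To exclude it for fibered links, we show that every fibered link in $S^3$ has a braid axis transverse to its pages.
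\end{abstract}
\maketitle

\section{Introduction}

Twisted $L^2$-Alexander torsions, defined by Dubois, Friedl and L\"uck \cite{DFL} following Li and Zhang \cite{LZ}, assign a function of $t>0$ to a link $L$ and a suitable quotient of its group $G_L$. When $L$ is the closure of a braid $\beta\in B_n$, Ben Aribi and Conway proved in \cite[Theorem 4.9]{BAC} that the torsion associated with $G_L$ itself is
\begin{equation}\label{eq:intro}
\frac{\det^r\big(\overline{\mathcal B}^{(2)}_{t,\gamma}(\beta)-\Id^{\oplus(n-1)}\big)}{\max(1,t)^n},
\end{equation}
where $\overline{\mathcal B}^{(2)}_{t,\gamma}$ is the reduced $L^2$-Burau map and $\gamma\colon F_n\to G_L$ is the natural epimorphism. Ben Aribi \cite{BA} extended this formula to all quotients of $G_L$ that retain the linking number with $L$. Now \eqref{eq:intro} also makes sense for epimorphisms $\gamma$ that do not factor through $G_L$, so one may hope to obtain further link invariants from it. To study this question, Ben Aribi introduced \emph{Markov-admissible} families $\QQ$ of epimorphisms, one for each braid, and denoted the resulting function \eqref{eq:intro} on braids by $F_\QQ$. He showed that two families, the identities and the abelianizations of the free groups, fail to give link invariants. He suggested that twisted $L^2$-Alexander torsions are the only invariants that arise in this way.

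We prove that this is so, and thereby find the exact range of the $L^2$-Burau--Alexander formula (Theorem \ref{thm:main}). Namely, \emph{$F_\QQ$ is constant on the braids with closure $L$ if and only if the epimorphisms of all these braids factor through $G_L$, or $F_\QQ$ vanishes on all of them. The second alternative occurs for some $\QQ$ if and only if $L$ is not fibered. In both cases the constant is a twisted $L^2$-Alexander torsion of $L$.} No hypothesis is placed on the coefficient groups: they may have torsion and need not be residually finite. As an application, we determine which families depending only on the number of strands give link invariants (Corollary \ref{cor:uniform}). This contains both counterexamples of \cite{BA}.

The fibered case rests on a result of independent interest: \emph{every fibered link in $S^3$ has a braid axis that is positively transverse to its pages} (Theorem \ref{thm:axis}). This property was studied by Rudolph \cite{Ru} and by Morton and Rampichini \cite{MR}. Whether it always holds is stated as an open problem by Bode \cite{Bo}, who proves it for braid index at most three and explains that a positive answer implies a conjecture of Montesinos and Morton \cite{MM}. Bode and Hsueh \cite{BH} prove it for canonically fibered links by means of mutual arc presentations. We obtain a configuration of that kind for any fibered link from Waldhausen's theorem on Heegaard splittings. We know of no earlier proof of the general case.

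\medbreak
Section \ref{sec:det} collects estimates for Fuglede--Kadison determinants. Section \ref{sec:top} sets up braids and Fox calculus, and constructs the braid axis. Section \ref{sec:results} computes the effect of stabilizing several strands (Subsection \ref{sub:stab}), derives the relations of the link group from Markov invariance (Subsections \ref{sub:relation} and \ref{sub:descent}), treats the value zero (Subsection \ref{sub:zero}) and assembles the main theorem (Subsection \ref{sub:thm}).

\section{The Fuglede--Kadison determinant}\label{sec:det}

Throughout this section, $G$ is a countable group equipped with a homomorphism $\phi\colon G\to\Z$. After recalling the regular determinant (Subsection \ref{sub:det}), we prove two lower bounds for it (Subsection \ref{sub:bounds}).

\subsection{The regular determinant}\label{sub:det}

A matrix $A\in M_k(\C[G])$ acts on row vectors in $\ell^2(G)^k$ by right multiplication. Writing $\tr$ for the von Neumann trace, its \emph{regular Fuglede--Kadison determinant} is the decreasing limit
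\[
\det A=\lim_{\varepsilon\to0^+}\exp\Big(\tfrac12\tr\log(A^*A+\varepsilon)\Big).
\]
This is the determinant denoted by $\det^r$ in \eqref{eq:intro}. We use the following standard properties without further comment; see \cite{FK} and \cite[Section 3.2]{Lu}.
\begin{itemize}
\item It is multiplicative, both on products and on block triangular matrices.
\item It does not change when $G$ is replaced by a larger group.
\item It vanishes on non-injective operators. It is positive and norm-continuous on invertible operators.
\item For $g\in G$ and $\lambda\in\C$ one has $\det(\lambda g)=|\lambda|$. If $g$ has infinite order, then $\det(g-1)=1$.
\end{itemize}

\subsection{Two lower bounds}\label{sub:bounds}

Write $A=\sum_dA_d$, where the entries of $A_d$ are supported on $\phi^{-1}(d)$. For $z\in\C^*$ put $A(z)=\sum_dz^dA_d$. The map $A\mapsto A(z)$ is a ring automorphism. The next lemma is a consequence of Brown's subharmonicity theorem \cite{Br}; compare Liu's convexity theorem \cite{Liu} for residually finite groups.

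\begin{lemma}\label{lem:sub}
Let $A\in M_k(\C[G])$.
\begin{enumerate}
\item The function $t\mapsto\det A(t)$ on $\R_{>0}$ vanishes either everywhere or nowhere.
\item If $A_d=0$ for all $d>q$, then $\det A(t)\geq t^{kq}\det A_q$ for all $t>0$.
\item If $k=1$ and the highest (respectively lowest) non-zero part $A_q$ is an element of $G$, then $t^{-q}\det A(t)\to1$ as $t\to\infty$ (respectively $t\to0$).
\end{enumerate}
\end{lemma}

\begin{proof}
If $B$ is a holomorphic function of $z$ with derivative $B'$, then
\[
\partial_z\partial_{\bar z}\tr\log(B^*B+\varepsilon)
=\varepsilon\tr\big((B^*B+\varepsilon)^{-1}B'^*(BB^*+\varepsilon)^{-1}B'\big)\geq0.
\]
As a decreasing limit of subharmonic functions, $\log\det B$ is therefore subharmonic or identically $-\infty$.

For $|\zeta|=1$, the unitary $g\mapsto\zeta^{\phi(g)}g$ of $\ell^2(G)$ conjugates $A(z)$ to $A(\zeta z)$, and this conjugation preserves the trace. Hence $\det A(z)$ depends only on $|z|$. A subharmonic function that is not identically $-\infty$ has finite means on circles, which gives (1). For (2), apply the sub-mean value inequality at $z=0$ to the polynomial $B(z)=z^qA(1/z)$. Assertion (3) follows from norm-continuity.
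\end{proof}

\begin{lemma}\label{lem:torsion}
Let $U,V\in G$, where $U$ has finite order $p\geq1$. If
\[
\det\big(1+(1+U+\dots+U^{p})(V-1)\big)\leq1,
\]
then $V$ belongs to the subgroup generated by $U$.
\end{lemma}

\begin{proof}
Consider the projection $e=\frac1p(1+U+\dots+U^{p-1})$ and put $X=pe(1-V^{-1})$. The element in the statement is $(1+X)V$, and
\[
1+X=\big(1+X(1-e)\big)(1+Xe).
\]
The unitary $2e-1$ conjugates the first factor to its inverse, so this factor has determinant $1$. With $T=(1-V)e$, we have
\[
(1+Xe)^*(1+Xe)=1+pT^*T+(Xe)^*(Xe)\geq1.
\]
Since the trace is faithful, $\det(1+Xe)\leq1$ forces $T=0$. Thus $Ve=e$, and $V$ is a power of $U$.
\end{proof}

\section{Topological preliminaries}\label{sec:top}

We keep the conventions of \cite{BAC} for braids (Subsection \ref{sub:braids}) and for torsions (Subsection \ref{sub:fox}). Subsection \ref{sub:axis} deals with fibered links.

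\subsection{The braid group}\label{sub:braids}

Let $F_n$ be the free group on $x_1,\dots,x_n$, viewed as the fundamental group of the punctured disk $D_n$. Put $g_i=x_1\cdots x_i$ and $g_0=1$, and define $\phi\colon F_n\to\Z$ by $\phi(x_i)=1$. We use the standard inclusions $F_n\subset F_{n+1}$ and $B_n\subset B_{n+1}$.

A braid $\beta\in B_n$ is represented by a homeomorphism $H_\beta$ of $D_n$, which induces an automorphism $h_\beta$ of $F_n$. One has $h_{\alpha\beta}=h_\beta\circ h_\alpha$. The automorphism $h_{\sigma_i^{-1}}$ sends $x_i$ to $x_{i+1}$, sends $x_{i+1}$ to $x_{i+1}^{-1}x_ix_{i+1}$, and fixes the other generators.

We shall use \emph{Artin's theorem} \cite[Theorem 1.9]{Bi}: an endomorphism of $F_n$ equals $h_\beta$ for some $\beta$, necessarily unique, if and only if it fixes $g_n$ and sends each $x_i$ to a conjugate of $x_{\pi(i)}$ for some permutation $\pi$.

For an oriented link $L$, let $\Br(L)$ be the set of all braids with closure $L$. By a \emph{stabilization} of $\beta\in B_n$ we mean a braid $\beta'\sigma_n^{-1}\beta''\in B_{n+1}$, where $\beta',\beta''\in B_n$ and $\beta=\beta'\beta''$. It has the same closure as $\beta$.

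For $\beta\in\Br(L)\cap B_n$, set $r_i=g_i^{-1}h_\beta(g_i)$. The fundamental group of the exterior $M_L$ has the presentation
\begin{equation}\label{eq:pres}
G_L=\langle g_1,\dots,g_n\mid r_1,\dots,r_{n-1}\rangle .
\end{equation}
The map $\phi$ induces the linking number homomorphism $\phi_L\colon G_L\to\Z$.

\subsection{Fox calculus and $L^2$-Alexander torsions}\label{sub:fox}

For functions of $t>0$, we write $u\doteq v$ if $u(t)=t^kv(t)$ for some $k\in\Z$. Let $\gamma\colon F_n\to G$ be a homomorphism, and assume that $G$ carries a homomorphism to $\Z$, also denoted by $\phi$, with $\phi\circ\gamma=\phi$. For $w_1,\dots,w_n\in F_n$, put
\[
J_\gamma(w_1,\dots,w_n)(t)=\det A(t),\qquad\text{where } A_{ij}=\gamma\Big(\frac{\partial w_i}{\partial x_j}\Big).
\]

\begin{lemma}\label{lem:nielsen}
Up to $\doteq$, this function is unchanged by Nielsen transformations of $(w_1,\dots,w_n)$, and it can be computed in any basis of $F_n$. For $\alpha\in B_n$,
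\[
J_{\gamma\circ h_\alpha}(w_1,\dots,w_n)\doteq J_\gamma(h_\alpha(w_1),\dots,h_\alpha(w_n)).
\]
\end{lemma}

\begin{proof}
By the product rule for Fox derivatives, a Nielsen transformation acts on $A$ by permuting rows, adding a multiple of one row to another, and multiplying rows by elements of $\pm G$. These operations change $\det A(t)$ by powers of $t$. Any two bases are Nielsen equivalent, so the other assertions follow from the chain rule.
\end{proof}

The reduced $L^2$-Burau map $\overline{\mathcal B}^{(2)}_{t,\gamma}(\beta)$ is right multiplication by $B(t)$, where $B_{ij}=\gamma(\partial h_\beta(g_i)/\partial g_j)$ for $1\leq i,j<n$. (In \cite{BAC} the same operator is written in terms of column vectors.) Since $\partial r_i/\partial g_j=g_i^{-1}(\partial h_\beta(g_i)/\partial g_j-\delta_{ij})$, we obtain
\begin{equation}\label{eq:burau}
\det\big(\overline{\mathcal B}^{(2)}_{t,\gamma}(\beta)-\Id^{\oplus(n-1)}\big)\doteq J_\gamma(r_1,\dots,r_{n-1},g_n)(t).
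\end{equation}

Let $\psi\colon G_L\to G$ be an epimorphism through which $\phi_L$ factors. The \emph{twisted $L^2$-Alexander torsion} $T^{(2)}_L(\psi)(t)$ is the $L^2$-torsion of $\ell^2(G)\otimes_{\Z[G_L]}C_*(\widetilde M_L)$, where $g\in G_L$ acts on $\ell^2(G)$ by right multiplication by $t^{\phi_L(g)}\psi(g)$. It is set equal to $0$ unless this complex is weakly acyclic and of determinant class. It is well defined up to $\doteq$; see \cite{DFL}.

\subsection{Braid axes of fibered links}\label{sub:axis}

An oriented link $L$ is \emph{fibered} if it is the oriented binding of an open book decomposition of $S^3$. Equivalently, $\phi_L$ is induced by a fibration of $M_L$ over the circle. The last step of the next proof is an instance of Morton's threading \cite{Mo}. The idea of passing through a pair of intersecting curves, each made of arcs in pages of the other, appears in \cite{BH}.

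\begin{theorem}\label{thm:axis}
For every fibered link $L\subset S^3$ there is an oriented unknot $O\subset S^3\setminus L$ such that $L$ is a closed braid with axis $O$, and $O$ is positively transverse to the pages of $L$.
\end{theorem}

\begin{proof}
By isotopy extension, each of the two conditions can be achieved as soon as it holds for some link isotopic to $L\cup O$. We may therefore verify them separately, and work with piecewise smooth curves and surfaces. If $L$ is the unknot, take a meridian for $O$. Otherwise, let $f\colon S^3\setminus L\to\R/\Z$ be the fibration and let $\Sigma_u$, $u\in\R/\Z$, be its closed pages. Then $S=\Sigma_0\cup\Sigma_{1/2}$ is a Heegaard surface of some genus $g\geq1$, and it contains $L$.

Take an oriented unknot $O$, with fibration $\theta\colon S^3\setminus O\to\R/\Z$ and closed disk pages $\Delta_u$. Choose $4g$ disjoint arcs on $O$, in the cyclic order
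\[
a_1,b_1,a_1',b_1',\ \dots,\ a_g,b_g,a_g',b_g'.
\]
Join each $a_i$ to $a_i'$ by a band in $\Delta_{1/3}$, and each $b_i$ to $b_i'$ by a band in $\Delta_{2/3}$, all these bands being disjoint. Let $S_0$ be the union of $\Delta_0$ and the bands. It is the boundary connected sum of $g$ copies of a regular neighborhood of a meridian and a longitude in an unknotted torus. In other words, $S_0$ is the standard Heegaard surface of genus $g$ with an open disk removed.

By Waldhausen's theorem \cite{Wa}, any two Heegaard surfaces of $S^3$ of the same genus are isotopic. After an ambient isotopy of the open book $(L,f)$, we may thus assume that $S_0\subset S$. A further isotopy, preserving $S$, moves $L$ into the interior of $S_0$, makes it transverse to $O$ in $S$, and makes each of its components meet $O$. Now $O\setminus L$ consists of arcs in the pages $\Sigma_0$ and $\Sigma_{1/2}$, while $L\setminus O$ consists of arcs in the pages $\Delta_0$, $\Delta_{1/3}$ and $\Delta_{2/3}$.

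Each point of $L\cap O$ can be resolved in two ways, by pushing $O$ to one side of $S$ or to the other. The resulting linking numbers differ by one. At every point, choose the resolution that gives the larger linking number.

To see this resolution, first keep $L$ fixed and replace a short arc of $O$ by a half-meridian of $L$. The function $f$ increases along one of the two possible half-meridians and decreases along the other. The linking number is the degree of $f$ on $O$, so we have chosen the increasing one. Hence $f$ is non-decreasing and non-constant along the resolved curve, which a small isotopy makes positively transverse to the pages of $L$.

Up to isotopy, the same resolution is obtained by keeping $O$ fixed and pushing $L$ to the opposite side of $S$. At each intersection point, $L$ passes from one page of $\theta$ to a different one, so it can be pushed off $O$ with $\theta$ either increasing or decreasing. The linking number is also the degree of $\theta$ on $L$, so again we have chosen the increasing option. Thus $\theta$ is non-decreasing and non-constant on each component of $L$, and a small isotopy makes $L$ a closed braid with axis $O$.
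\end{proof}

In the terminology of \cite{MR,Bo}, every fibered link is the closure of a generalised exchangeable braid.

\section{The $L^2$-Burau maps and Markov invariance}\label{sec:results}

We first recall the framework of \cite{BA}. We then study non-zero invariants (Subsections \ref{sub:stab}--\ref{sub:descent}) and the value zero (Subsection \ref{sub:zero}), before stating the main theorem (Subsection \ref{sub:thm}).

\subsection{Markov-admissible families}\label{sub:adm}

Let $\QQ$ be a family consisting, for every $n\geq1$ and every $\beta\in B_n$, of an epimorphism $Q_\beta\colon F_n\to G_\beta$ through which $\phi$ factors. Write $N_\beta=\ker Q_\beta$. We express Ben Aribi's compatibility conditions in terms of these kernels.

\begin{definition}
The family $\QQ$ is \emph{Markov-admissible} if, for all $n$ and all $\alpha,\beta\in B_n$,
\[
N_{\alpha^{-1}\beta\alpha}=h_\alpha(N_\beta)\qquad\text{and}\qquad N_{\sigma_n^{\pm1}\beta}\cap F_n=N_\beta .
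\]
It \emph{descends on $L$} if $Q_\beta$ factors through the quotient \eqref{eq:pres} for every $\beta\in\Br(L)$. Equivalently, $h_\beta(y)\equiv y \pmod{N_\beta}$ for all such $\beta$ and all $y$.
\end{definition}

In a Markov-admissible family, $N_\beta$ is invariant under $h_\beta$. Moreover,
\begin{equation}\label{eq:stabN}
N_{\beta^+}\cap F_n=N_\beta\quad\text{for every stabilization $\beta^+$ of $\beta\in B_n$}.
\end{equation}
Indeed, $\beta'\sigma_n^{-1}\beta''$ and $\beta'\beta''$ are the conjugates of $\sigma_n^{-1}\beta''\beta'$ and $\beta''\beta'$ by the same element of $B_n$.

We let $F_\QQ(\beta)$ be the $\doteq$-class of the function \eqref{eq:intro} for $\gamma=Q_\beta$. By \eqref{eq:burau},
\[
F_\QQ(\beta)\cdot\max(1,t)^n\doteq J_{Q_\beta}(r_1,\dots,r_{n-1},g_n).
\]

\begin{theorem}[Ben Aribi {\cite[Theorem 1.1]{BA}}]\label{thm:BA}
If a Markov-admissible family $\QQ$ descends on $L$, then $F_\QQ$ is constant on $\Br(L)$, and its value is a twisted $L^2$-Alexander torsion of $L$.
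\end{theorem}

This is stated in \cite{BA} for families that descend on all links. The version above follows by replacing $Q_\beta$ with $\phi$ for $\beta\notin\Br(L)$.

Until the end of Subsection \ref{sub:descent}, we fix a Markov-admissible family $\QQ$.

\subsection{Stabilizing several strands}\label{sub:stab}

The effect of one Markov move on the $L^2$-Burau map is studied in \cite{BA}. We need a formula for a block of consecutive strands.

Let $0\leq j\leq k\leq n$ and $l=k-j$. For $0\leq i\leq l$ put
\[
u_i=x_{j+1}\cdots x_{j+i},\qquad v_i=x_{n+1}\cdots x_{n+i},
\]
and let $c=v_l^{-1}u_l$. Define $\tau=\tau^n_{j,k}\in B_{n+l}$ by
\begin{equation}\label{eq:tau}
\begin{aligned}
h_\tau(x_i)&=x_i &&(i\leq j), &\qquad h_\tau(x_{j+i})&=x_{n+i} &&(1\leq i\leq l),\\
h_\tau(x_i)&=cx_ic^{-1} &&(k<i\leq n), & h_\tau(x_{n+i})&=cx_{j+i}c^{-1} &&(1\leq i\leq l).
\end{aligned}
\end{equation}
Multiplying these formulas gives
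\begin{equation}\label{eq:taug}
\begin{aligned}
h_\tau(g_{j+i})&=g_{j+i}u_i^{-1}v_i &&(0\leq i\leq l),\\
h_\tau(g_i)&=g_iu_l^{-1}v_l &&(k\leq i\leq n),\\
h_\tau(g_{n+i})&=g_nu_iu_l^{-1}v_l &&(0\leq i\leq l).
\end{aligned}
\end{equation}
In particular $g_{n+l}$ is fixed, so $\tau$ exists by Artin's theorem. For $\beta\in B_n$, set
\[
\beta_{j,k}=\tau^n_{j,k}\,\beta\in B_{n+l}.
\]
Note that $\beta_{j,j}=\beta$.

\begin{lemma}\label{lem:stab}
Let $\beta\in B_n$ and $0\leq j\leq k\leq n$.
\begin{enumerate}
\item If $k<n$, then $\beta_{j,k+1}$ is a stabilization of $\beta_{j,k}$.
\item With $r_i=g_i^{-1}h_\beta(g_i)$, one has
\[
F_\QQ(\beta_{j,k})\cdot\max(1,t)^{n+k-j}\doteq J_{Q_\beta}\big(r_1,\dots,r_{n-1},\,g_nh_\beta(g_j^{-1}g_k)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Artin's theorem, some $\alpha\in B_n$ sends the standard basis of $F_n$ to
\[
x_1,\dots,x_k,\ \ x_{k+1}x_{k+2}x_{k+1}^{-1},\dots,x_{k+1}x_nx_{k+1}^{-1},\ \ x_{k+1}.
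\]
The automorphism of $\tau^n_{k,k+1}$ fixes the first $n-1$ of these elements. It sends $x_{k+1}$ to $x_{n+1}$, and $x_{n+1}$ to $x_{n+1}^{-1}x_{k+1}x_{n+1}$. Hence $\tau^n_{k,k+1}=\alpha^{-1}\sigma_n^{-1}\alpha$, and $\beta_{k,k+1}$ is a stabilization of $\beta$.

It remains to check that $\beta_{j,k+1}=(\beta_{j,k})_{k,k+1}$. Let $\tau=\tau^n_{j,k}$ and $\tau'=\tau^{n+l}_{k,k+1}$. The conjugating element of $\tau'$ is $c'=x_{n+l+1}^{-1}x_{k+1}$, and
\[
h_\tau(c')\,c=x_{n+l+1}^{-1}\,c\,x_{k+1}
\]
is the conjugating element of $\tau^n_{j,k+1}$. Comparing images of generators in \eqref{eq:tau} now gives $h_\tau\circ h_{\tau'}=h_{\tau^n_{j,k+1}}$, as required.

(2) We may assume $l\geq1$. Put $e_i=h_\beta(u_i)^{-1}v_i$, and let $r_i^+$ denote the relators of $\beta_{j,k}$. Applying $h_\beta$ to \eqref{eq:taug}, we find
\[
\begin{aligned}
r_i^+&=r_i &&(i\leq j), &\qquad r^+_{j+i}&=r_{j+i}e_i &&(1\leq i\leq l),\\
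r_i^+&=r_ie_l &&(k\leq i\leq n), & r^+_{n+i}&=e_i^{-1}e_l &&(1\leq i<l).
\end{aligned}
\]
Also $r_n=1$ and $g_{n+l}=g_nh_\beta(u_l)e_l$. Thus $(r_1^+,\dots,r^+_{n+l-1},g_{n+l})$ is Nielsen equivalent to
\[
(r_1,\dots,r_{n-1},\,g_nh_\beta(u_l),\,e_1,\dots,e_l).
\]
In the basis $x_1,\dots,x_n,v_1,\dots,v_l$, the Jacobian of this tuple is block triangular. Its second diagonal block is a diagonal matrix of group elements. Its first diagonal block has entries in the group ring of the image of $F_n$, and this image is $G_\beta$ by (1) and \eqref{eq:stabN}. Since $u_l=g_j^{-1}g_k$, the formula follows.
\end{proof}

\subsection{A relation forced by Markov invariance}\label{sub:relation}

For $\beta\in B_n$ and $0\leq k\leq n$, consider the statement
\[
\PP(\beta,k):\qquad x_1\cdots x_k\equiv x_{n+1}\cdots x_{n+k}\pmod{N_{\beta_{0,k}}}.
\]
It is one of the relations of the link group in the presentation given by $\beta_{0,k}$. To establish it for $k=n$, we stabilize all the strands of $\beta$ repeatedly. The determinant then splits into a factor that depends on $\beta$, which cancels, and a $1\times1$ determinant that we can estimate.

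\begin{proposition}\label{prop:relation}
If $F_\QQ$ is constant and non-zero on $\Br(L)$, then $\PP(\beta,n)$ holds for all $n$ and all $\beta\in\Br(L)\cap B_n$.
\end{proposition}

\begin{proof}
Define braids $\beta^{[m]}\in\Br(L)\cap B_{mn}$ by
\[
\beta^{[1]}=\beta,\qquad\beta^{[m+1]}=(\beta^{[m]})_{(m-1)n,\,mn}.
\]
Write $h_m$ and $N_m$ for the automorphism and the kernel attached to $\beta^{[m]}$. By \eqref{eq:stabN}, $N_{m'}\cap F_{mn}=N_m$ whenever $m'\geq m$. Put $z_i=x_{(i-1)n+1}\cdots x_{in}$. Induction on $m$ shows that $h_m(x_i)=x_{i+n}$ for $i\leq(m-1)n$. As $h_m$ fixes $g_{mn}=z_1\cdots z_m$, we get
\begin{equation}\label{eq:shift}
h_m(z_i)=z_{i+1}\quad(i<m),\qquad h_m(z_m)=g_{mn}^{-1}z_1g_{mn}.
\end{equation}
We must prove that $z_1\equiv z_2\pmod{N_2}$.

Fix $m\geq4$, and write $h=h_m$, $g=g_{mn}$ and $\gamma=Q_{\beta^{[m]}}$. The subgroup $Z=\langle z_1,\dots,z_m\rangle$ is invariant under $h$. In group ring computations we omit $\gamma$ from the notation, and we measure degrees by $\phi/n$, so that each $z_i$ has degree $1$.

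\medskip\noindent\emph{Step 1: reduction to a $1\times1$ determinant.}
Call a sequence $1=y_0,y_1,\dots,y_m=g$ in $Z$ a \emph{chain} if, for some permutation $\pi$, each $y_jy_{j-1}^{-1}$ is conjugate in $Z$ to $z_{\pi(j)}$. Suppose that we are given a chain and a map $\delta\colon Z\to\Z[\gamma(Z)]$ satisfying
\begin{equation}\label{eq:delta}
\delta(vw)=\delta v+v\,\delta w,\qquad\delta z_m=1,\qquad\delta h(y_j)=\delta y_j\quad(1\leq j<m).
\end{equation}
Put $P=\delta g$. We claim that, for $1\leq j<m$,
\begin{equation}\label{eq:key}
\det\big(P+g\,h(y_{j-1})^{-1}(\delta y_j-\delta y_{j-1})\big)(t)\doteq\max(1,t)^n\det P(t).
\end{equation}

Write $y_{j-1}^{-1}y_j=w_jz_{\pi(j)}w_j^{-1}$ with $w_j\in Z$. By Artin's theorem, $y_1,\dots,y_m$ is a basis of $Z$, and there is $\alpha\in B_{mn}$ with
\[
h_\alpha(x_{(j-1)n+i})=w_jx_{(\pi(j)-1)n+i}w_j^{-1}\qquad(1\leq i\leq n,\ 1\leq j\leq m).
\]
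The elements $Y_i=h_\alpha(g_i)$ form a basis of $F_{mn}$, and $Y_{jn}=y_j$. For $w\in Z$ put
\[
D(w)=J_\gamma\big(Y_1^{-1}h(Y_1),\dots,Y_{mn-1}^{-1}h(Y_{mn-1}),w\big).
\]
The braid $\omega=\alpha\beta^{[m]}\alpha^{-1}$ satisfies $h_\omega=h_\alpha^{-1}\circ h\circ h_\alpha$ and $N_\omega=\ker(\gamma\circ h_\alpha)$. Let $T$ be the value of $F_\QQ$ on $\Br(L)$. Lemmas \ref{lem:nielsen} and \ref{lem:stab}, applied to $\omega$ and $\omega_{(j-1)n,\,jn}$, give
\begin{equation}\label{eq:twoD}
D(g)\doteq T\cdot\max(1,t)^{mn},\qquad D\big(g\,h(y_{j-1}^{-1}y_j)\big)\doteq T\cdot\max(1,t)^{(m+1)n}.
\end{equation}

The $m$ words $y_1^{-1}h(y_1),\dots,y_{m-1}^{-1}h(y_{m-1}),w$ lie in $Z$. In the basis $(Y_i)$, the matrix defining $D(w)$ is therefore block triangular after a reordering. One diagonal block does not depend on $w$. The other is the Jacobian of these $m$ words in $Z$, and by the chain rule we may compute it in the basis $z_1,\dots,z_m$. In that block, add to the last column the $i$-th column multiplied on the right by $\delta z_i$, for each $i<m$. Since $\delta v=\sum_i(\partial v/\partial z_i)\,\delta z_i$ for $v\in Z$, condition \eqref{eq:delta} shows that the last column becomes $(0,\dots,0,\delta w)^T$. Consequently
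\[
D(w)\doteq C(t)\det(\delta w)(t),
\]
where $C$ is a product of two determinants that do not depend on $w$. As $T\neq0$, Lemma \ref{lem:sub}(1) shows that $C$ vanishes nowhere. Cancelling $C$ in \eqref{eq:twoD} proves \eqref{eq:key}.

\medskip\noindent\emph{Step 2: two explicit chains.}
Put $a=z_{m-2}$ and $b=z_{m-1}$, and
\[
V=h(a)a^{-1}=ba^{-1},\qquad U=h(ab)(ab)^{-1}=bz_mb^{-1}a^{-1}.
\]
Let $\eta_0=g$, let $\eta_i=z_i\cdots z_{m-1}$ for $1\leq i<m$, and let $\eta_m=1$. Then $\eta_i$ has degree $m-i$, and $h(\eta_i)=\eta_{i+1}z_m$ for $0\leq i<m$. Define
\[
y_j=(ab)^{-1}\eta_{m-2-j}\quad(0\leq j\leq m-3),\qquad y_{m-1}=a^{-1}\eta_0,\qquad y_m=\eta_0,
\]
and complete the sequence in one of two ways:
\[
\text{(I)}\quad y_{m-2}=a^{-1}\eta_1,\qquad\qquad\text{(II)}\quad y_{m-2}=(ab)^{-1}\eta_0 .
\]
Both sequences are chains. Indeed, the elements $y_jy_{j-1}^{-1}$ are conjugate to $z_{m-3},\dots,z_1$, followed by $b,z_m,a$ in case (I) and by $z_m,b,a$ in case (II). Put $W=V$ in case (I) and $W=U$ in case (II).

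We now solve \eqref{eq:delta}. Since $\eta_1,\dots,\eta_{m-1},z_m$ is a basis of $Z$, a map $\delta$ satisfying the first two conditions is specified by arbitrary values of
\[
f_i=\delta\eta_i-\delta\eta_{i+1}\qquad(1\leq i\leq m-1).
\]
It satisfies $\delta h(\eta_i)=\delta\eta_{i+1}+\eta_{i+1}$ for $0\leq i<m$. In particular, $f_0:=\delta\eta_0-\delta\eta_1$ equals $\eta_1$. For $y=u^{-1}\eta_i$ with $u\in\{a,ab\}$, the condition $\delta h(y)=\delta y$ reads
\[
E(u,i):\qquad\delta h(\eta_i)-\delta h(u)=h(u)u^{-1}(\delta\eta_i-\delta u).
\]
The equation $E(ab,m-2)$ is trivially true, and the difference of $E(u,i)$ and $E(u,i+1)$ is
\[
f_{i+1}+\eta_{i+1}-\eta_{i+2}=h(u)u^{-1}f_i .
\]
Hence \eqref{eq:delta} is equivalent to $E(a,0)$ together with
\begin{equation}\label{eq:rec}
f_1=(W-1)\eta_1+\eta_2,\qquad f_{i+1}=Uf_i-\eta_{i+1}+\eta_{i+2}\quad(1\leq i\leq m-3).
\end{equation}
Put $S=f_0+\dots+f_{m-2}$. Then $P=S+f_{m-1}$, $\delta b=f_{m-1}$ and $\delta a=f_{m-2}+(1-a)f_{m-1}$. So $E(a,0)$, which says that $P-\delta b=V(P-\delta a)$, becomes
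\begin{equation}\label{eq:last}
f_{m-1}=b^{-1}S-a^{-1}(S-f_{m-2}).
\end{equation}
Equations \eqref{eq:rec} and \eqref{eq:last} define the required map $\delta$.

For $1\leq i\leq m-2$, the lowest part of $f_i$ is $\eta_{i+1}$. All its terms have degree at most $m-1$, and its part of degree $m-1$ is $U^{i-1}(W-1)\eta_1$. By \eqref{eq:last}, $f_{m-1}$ has lowest part $1$ and all its terms have degree at most $m-2$. Thus $P$ has lowest part $1$, has no term of degree above $m-1$, and its part of degree $m-1$ is
\begin{equation}\label{eq:top}
\big(1+(1+U+\dots+U^{m-3})(W-1)\big)\eta_1 .
\end{equation}

\medskip\noindent\emph{Step 3: comparison of leading terms.}
For $i=0$ and for $i=1$, each of the two chains has consecutive terms of the form $y_{j-1}=u^{-1}\eta_{i+1}$ and $y_j=u^{-1}\eta_i$, with $j<m$. The corresponding element on the left of \eqref{eq:key} is
\[
P_i=P+q_if_i,
\]
where $q_i=g\,h(y_{j-1})^{-1}u^{-1}$ is a group element of degree $i+1$. The elements $P$, $P_0$ and $P_1$ all have lowest part $1$. By Lemma \ref{lem:sub}(3), their determinants tend to $1$ as $t\to0$. So \eqref{eq:key} gives exact equalities
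\[
\det P_0(t)=\det P_1(t)=\max(1,t)^n\det P(t).
\]
The highest part of $P_0$ is the group element $q_0\eta_1$, of degree $m$. Therefore
\begin{equation}\label{eq:growth}
\det P_1(t)\sim t^{mn}\quad\text{and}\quad\det P(t)\sim t^{(m-1)n}\qquad\text{as } t\to\infty .
\end{equation}

Consider chain (II). The part of $P_1$ of degree $m+1$ is $q_1(U-1)\eta_1$, and there is no higher part. Lemma \ref{lem:sub}(2) and \eqref{eq:growth} force $\det(U-1)=0$. Hence $U$ has finite order modulo $N_m$, say $p$. This order does not depend on $m$: the group $N_m$ is invariant under $h_m$, and $U=h_m^{m-3}(z_2z_3z_2^{-1}z_1^{-1})$, so $p$ is the order of $z_2z_3z_2^{-1}z_1^{-1}$ modulo $N_3$.

Now take $m=p+3$ and consider chain (I). By Lemma \ref{lem:sub}(2) and \eqref{eq:growth}, the element \eqref{eq:top} has determinant at most $1$. Lemma \ref{lem:torsion} shows that $V\in\langle U\rangle$ modulo $N_m$.

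\medskip\noindent\emph{Step 4: conclusion.}
Modulo $N_m$, the element $UV^{-1}=b\,h(V)\,b^{-1}$ has the same order as $V$, and both lie in the finite cyclic group $\langle U\rangle$. Hence $UV^{-1}$ is a power of $V$. Since $UV^{-1}=bz_mb^{-2}$, there is a word $w$ in two letters such that
\[
z_m\equiv w(z_{m-2},z_{m-1})\pmod{N_m}.
\]
Apply $h_m$ to this congruence, and separately $h_{m+1}$. By \eqref{eq:shift}, both $g^{-1}z_1g$ and $z_{m+1}$ are congruent to $w(z_{m-1},z_m)$ modulo $N_{m+1}$. Thus $gz_{m+1}\equiv z_1g$. Apply $h_{m+1}$ once more. It fixes $gz_{m+1}$ and sends $z_1g$ to $z_2z_1^{-1}gz_{m+1}$. So $z_1\equiv z_2$ modulo $N_{m+1}$, and therefore modulo $N_2$.
\end{proof}

\subsection{Recovering the link group}\label{sub:descent}

The relation $\PP(\beta,n)$ only concerns the product of all the meridians. We separate them by applying it to stabilizations of $\beta$.

\begin{lemma}\label{lem:transport}
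Let $\beta^+$ be a stabilization of $\beta\in B_n$, and let $1\leq k\leq n$. Then $\PP(\beta,k)$ implies $\PP(\beta^+,k)$.
\end{lemma}

\begin{proof}
Write $\beta^+=\beta'\sigma_n^{-1}\beta''$ with $\beta=\beta'\beta''$, and put $\tau=\tau^n_{0,k}$ and $\tau^+=\tau^{n+1}_{0,k}$. Let
\[
\rho=\sigma_{n+k}^{-1}\cdots\sigma_{n+1}^{-1},\qquad\nu=\sigma_n\cdots\sigma_{n+k-1}.
\]
The automorphism $h_\rho$ fixes $F_n$ and sends $x_{n+i}$ to $x_{n+i+1}$ for $1\leq i\leq k$. By \eqref{eq:tau}, the automorphisms $h_{\tau^+}\circ h_\rho$ and $h_\rho\circ h_\tau$ agree on $x_1,\dots,x_{n+k}$. Both fix $g_{n+k+1}$, so $\rho\tau^+=\tau\rho$. Moreover $\rho$ commutes with $B_n$, and the braid relations give $\rho\sigma_n\rho^{-1}=\nu\sigma_{n+k}\nu^{-1}$. Therefore
\[
\rho\,(\beta^+)_{0,k}\,\rho^{-1}=(\tau\beta'\nu)\,\sigma_{n+k}^{-1}\,(\nu^{-1}\beta''),
\]
which is a stabilization of $\tau\beta=\beta_{0,k}$. By admissibility, the kernel attached to $(\beta^+)_{0,k}$ contains $h_\rho(N_{\beta_{0,k}})$. Finally, $h_\rho$ carries the relation $\PP(\beta,k)$ to the relation $\PP(\beta^+,k)$.
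\end{proof}

\begin{proposition}\label{prop:descent}
If $F_\QQ$ is constant and non-zero on $\Br(L)$, then $\QQ$ descends on $L$.
\end{proposition}

\begin{proof}
Let $\beta\in\Br(L)\cap B_n$, and put $\alpha=\beta_{0,n}\in B_{2n}$ and $\omega=\alpha_{0,2n}\in B_{4n}$. By \eqref{eq:tau}, $h_\alpha(x_i)=x_{n+i}$ for $i\leq n$, and $h_\alpha^2(y)=c\,h_\beta(y)\,c^{-1}$ for $y\in F_n$, where $c=(x_{n+1}\cdots x_{2n})^{-1}g_n$. Proposition \ref{prop:relation} says that $c\in N_\alpha$. The same argument applies to $\alpha$ in place of $\beta$, so
\begin{equation}\label{eq:square}
\begin{aligned}
h_\alpha^2(y)&\equiv h_\beta(y)\pmod{N_\alpha} &&(y\in F_n),\\
h_\omega^2(y)&\equiv h_\alpha(y)\pmod{N_\omega} &&(y\in F_{2n}).
\end{aligned}
\end{equation}

Let $E$ be the set of $y\in F_{4n}$ such that $h_\omega(y)\equiv y\pmod{N_\omega}$. It is a subgroup containing $N_\omega$, and $h_\omega(E)=E$.

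Let $0\leq i\leq n$. Proposition \ref{prop:relation} gives $\PP(\beta_{0,i},n+i)$. Since $\alpha$ is an iterated stabilization of $\beta_{0,i}$, Lemma \ref{lem:transport} gives $\PP(\alpha,n+i)$. Since $\omega$ is an iterated stabilization of $\alpha_{0,n+i}$, this relation also holds modulo $N_\omega$, where it says that $g_{n+i}\in E$.

It follows that $x_{n+1},\dots,x_{2n}\in E$. For $i\leq n$, \eqref{eq:square} gives $h_\omega^2(x_i)\equiv x_{n+i}$, so $x_i\in E$ as well. Hence $F_{2n}\subset E$. By \eqref{eq:square}, every $y\in F_{2n}$ satisfies $h_\alpha(y)\equiv y$ modulo $N_\omega\cap F_{2n}=N_\alpha$. By \eqref{eq:square} again, every $y\in F_n$ satisfies $h_\beta(y)\equiv y$ modulo $N_\alpha\cap F_n=N_\beta$.
\end{proof}

\subsection{The value zero}\label{sub:zero}

For a fibered link, the axis of Theorem \ref{thm:axis} yields a single braid whose determinant is non-zero for every choice of coefficients.

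\begin{proposition}\label{prop:fibered}
Every fibered link $L$ is the closure of a braid $\beta\in B_n$ such that
\[
J_\gamma(r_1,\dots,r_{n-1},g_n)(t)>0
\]
for all $t>0$ and all epimorphisms $\gamma\colon F_n\to G$ through which $\phi$ factors.
\end{proposition}

\begin{proof}
Let $O$ be as in Theorem \ref{thm:axis}, let $n$ be its linking number with $L$, and let $X$ be the exterior of $L\cup O$. Denote by $\partial_OX$ the boundary torus around $O$. The manifold $X$ fibers over the circle in two ways. One fiber is a disk $D_n$ with $n$ holes. The other fiber $\Sigma$ is a page of $L$ with $n$ disks removed, and $C=\Sigma\cap\partial_OX$ consists of $n$ meridians of $O$.

Make $D_n$ and $\Sigma$ transverse, with their boundaries intersecting minimally. Then $\Sigma$ meets each inner boundary circle of $D_n$ once, always with the same sign, and it meets the outer circle $n$ times. So $D_n\cap\Sigma$ contains $n$ disjoint arcs joining the inner circles to the outer circle. In $\Sigma$, these arcs join the $n$ components of $C$ to $\partial\Sigma\setminus C$. Remove thin open neighborhoods of these arcs from $X$, call the result $Y$, and put $R=Y\cap\partial_OX$. We compute the homology of $(Y,R)$ from each of the two fibrations.

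\medskip\noindent\emph{The first fibration.}
The surface $E=D_n\cap Y$ is a disk, and it meets the outer circle in $n$ arcs. Choose points $\xi_0,\dots,\xi_{n-1}$ in these arcs, in clockwise order, and take $\xi_0$ as base point. Let $p_j$ be the clockwise boundary path from $\xi_0$ to $\xi_j$, and let $q_j$ be a path in $E$ with the same endpoints. For $j\geq1$ the loops $q_jp_j^{-1}$ are simple, counterclockwise and nested, and the $j$-th one encloses $j$ holes. We may therefore identify $D_n$ with the standard punctured disk so that $q_jp_j^{-1}=g_j$.

With this identification, and a suitable direction of the interval, $X$ is the mapping torus
\[
D_n\times[0,1]\big/(x,1)\sim(H_\beta(x),0)
\]
of a braid $\beta$ with closure $L$. Up to homotopy, $Y$ is obtained by making this identification only for $x\in E$. Thus $Y$ is homotopy equivalent to a wedge of circles, with $\pi_1(Y)=F_n*\langle s\rangle$, where $s$ is the loop $\xi_0\times[0,1]$.

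The surface $R$ is an annulus whose two ends are glued along $n$ arcs. Its fundamental group is free on $g_n$ and the loops $s_j=p_j\,(\xi_j\times[0,1])\,p_j^{-1}$ for $0\leq j<n$. Sliding the point where $s_j$ crosses $E$ back along $q_j$ shows that
\[
s_j=g_j^{-1}\,s\,h_\beta(g_j).
\]

Extend $\gamma$ and $\phi$ to $\pi_1(Y)$ by sending $s$ to the identity. Let $w\in\pi_1(Y)$ act on $\ell^2(G)$ by right multiplication by $t^{\phi(w)}\gamma(w)$, and take ordinary, unreduced homology with these coefficients. The groups $H_2(Y,R)$ and $H_1(Y,R)$ are the kernel and cokernel of the Jacobian of $(s_0,\dots,s_{n-1},g_n)$ with respect to $(s,x_1,\dots,x_n)$. Since $s_0=s$ and $\gamma(s)=1$, this matrix is block triangular. Its diagonal blocks are $1$ and the matrix defining $J_\gamma(r_1,\dots,r_{n-1},g_n)(t)$. By Lemma \ref{lem:sub}(1), it now suffices to show that $H_*(Y,R)=0$ for one value of $t$.

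\medskip\noindent\emph{The second fibration.}
Put $\Sigma'=\Sigma\cap Y$ and $C'=C\cap Y$. Up to homotopy, $(Y,R)$ is obtained from $(\Sigma,C)\times[0,1]$ by gluing the two ends along $(\Sigma',C')$. This gives a Mayer--Vietoris sequence
\[
\cdots\longrightarrow H_*(\Sigma',C')\xrightarrow{\ i_0-i_1\ }H_*(\Sigma,C)\longrightarrow H_*(Y,R)\longrightarrow\cdots,
\]
where $i_0$ is induced by the inclusion and $i_1$ by the inclusion followed by the monodromy.

Each of the pairs $(\Sigma,C)$ and $(\Sigma',C')$ is homotopy equivalent to a relative complex with only $1$-cells. So $i_0$ and $i_1$ are given, in degree one, by matrices $A_0(t)$ and $A_1(t)$, where $A_0$ and $A_1$ have entries in $\Z[G]$. The surface $\Sigma$ is the union of $\Sigma'$ and $n$ rectangles, each with three sides in $\Sigma'\cup C$ and one free side. Hence $\Sigma$ deformation retracts onto $\Sigma'\cup C$. By excision, $A_0$ and $A_1$ are invertible over $\Z[G]$.

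On $\pi_1(Y)$, the homomorphism $\phi$ is the linking number with $L$, that is, the intersection number with $\Sigma$. With suitable lifts of the cells, we therefore have $A_0(t)=A_0$ and $A_1(t)=t^{\pm1}A_1$. The operator $A_0-t^{\pm1}A_1$ is invertible when $t^{\pm1}$ is small enough, and then $H_*(Y,R)=0$.
\end{proof}

In the non-fibered case we use the vanishing theorem of Friedl and Vidussi \cite[Theorem 1.1]{FV}. For a non-fibered link $L$, it provides an epimorphism $\rho\colon G_L\to\Gamma$ onto a finite group such that $H_1(M_L;\Z[\Gamma\times\Z])$, with coefficients given by $(\rho,\phi_L)$, is not a torsion module over $\Z[\Z]$.

\begin{proposition}\label{prop:nonfibered}
Let $L$ be a non-fibered link. Then some twisted $L^2$-Alexander torsion of $L$ is identically zero. Moreover, there is a Markov-admissible family $\QQ$ that does not descend on $L$ and for which $F_\QQ$ vanishes on $\Br(L)$.
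\end{proposition}

\begin{proof}
Let $\overline G$ be the image of $\psi=(\rho,\phi_L)\colon G_L\to\Gamma\times\Z$. For $\beta\in\Br(L)\cap B_n$, consider the $2$-complex of the presentation \eqref{eq:pres}. Its boundary map in degree two is the matrix $A=(\partial r_i/\partial g_j)$. It has Euler characteristic zero, and it has the same first homology as $M_L$ for all local coefficients. Comparing ranks over $\Z[\Z]$, we find a non-zero row vector $v$ over $\Z[\Gamma\times\Z]$ with $v\,\psi(A)=0$. Decomposing along cosets, we may take the entries of $v$ in $\Z[\overline G]$.

Then $v(t)\,\psi(A)(t)=0$ for every $t>0$. So the twisted second $L^2$-Betti number of the $2$-complex is positive. By the Euler characteristic, so is the first, which is also that of $M_L$. Hence $T^{(2)}_L(\psi)=0$.

Let $K_n\subset F_n$ be the intersection of $\ker\phi$ with the kernels of all homomorphisms $F_n\to\Gamma\times\Z/2$. This subgroup is invariant under $B_n$. As such homomorphisms extend to $F_{n+1}$, we have $K_{n+1}\cap F_n=K_n$. Thus the quotient maps $F_n\to F_n/K_n$ form a Markov-admissible family $\QQ$. It does not descend on $L$, because $h_{\sigma_n^{-1}\beta}(x_n)=x_{n+1}$ and $x_n\not\equiv x_{n+1}\pmod{K_{n+1}}$.

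The map $F_n\to\overline G$ factors through $F_n/K_n$. The kernel $K$ of $F_n/K_n\to\overline G$ is finite, since $K_n$ has finite index in $\ker\phi$. Lift $v$ to $\Z[F_n/K_n]$ and multiply the lift on the left by $\sum_{k\in K}k$. The result is a non-zero vector annihilated by $Q_\beta(A)$. Consequently, the operator defining $J_{Q_\beta}(r_1,\dots,r_{n-1},g_n)(t)$ is not injective for any $t$, and $F_\QQ(\beta)=0$.
\end{proof}

\subsection{Link invariants from $L^2$-Burau maps}\label{sub:thm}

We can now state the converse of Theorem \ref{thm:BA}.

\begin{theorem}\label{thm:main}
Let $L$ be an oriented link in $S^3$.
\begin{enumerate}
\item For a Markov-admissible family $\QQ$, the function $F_\QQ$ is constant on $\Br(L)$ if and only if $\QQ$ descends on $L$ or $F_\QQ$ vanishes on all of $\Br(L)$.
\item If $L$ is fibered, the second alternative never occurs. If $L$ is not fibered, it occurs for a family that does not descend on $L$.
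\item Whenever $F_\QQ$ is constant on $\Br(L)$, its value is a twisted $L^2$-Alexander torsion of $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) combines Theorem \ref{thm:BA} and Proposition \ref{prop:descent}. Assertion (2) combines Propositions \ref{prop:fibered} and \ref{prop:nonfibered}. In (3), if the value is non-zero, then $\QQ$ descends on $L$ and Theorem \ref{thm:BA} applies. If the value is zero, then $L$ is not fibered by (2), and Proposition \ref{prop:nonfibered} provides a vanishing torsion.
\end{proof}

\begin{remark}
By (2), the exception in (1) cannot be removed for any non-fibered link. We do not describe all the families for which it occurs, and in that case the quotient used in (3) need not be related to $\QQ$.
\end{remark}

\begin{corollary}\label{cor:uniform}
Let $\QQ$ be a Markov-admissible family in which $N_\beta$ depends only on the number of strands of $\beta$. Then $F_\QQ$ is a link invariant if and only if $N_\beta=\ker\phi$ for all $\beta$, that is, if and only if the coefficients are those of the classical Burau representation.
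\end{corollary}

\begin{proof}
The family with kernels $\ker\phi$ descends on every link. Conversely, if $F_\QQ$ is a link invariant, then $\QQ$ descends on the unknot, because the unknot is fibered. For every $n$, the epimorphism attached to $\sigma_1\cdots\sigma_{n-1}$ therefore factors through $\phi\colon F_n\to\Z$. Its kernel thus contains $\ker\phi$, and the reverse inclusion holds by assumption.
\end{proof}

\end{document}
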